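\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ord}{ord}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dd}{\,\mathrm d}
\title{A Short Proof of the Analytic Entropy Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the recent theorem, due to Chen--Jiang and to
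Liu--Liu--Zhang, that an analytically integrable geodesic flow has zero
topological entropy. The proof works with the Taylor series of the
integrals at one recurrent point and needs no subanalytic geometry or
stratification.
\end{abstract}

\section{Introduction}\label{sec:intro}
Fix a closed connected real-analytic Riemannian manifold $(M^n,g)$ with
$n\geq2$. Give $T^*M$ its canonical symplectic form $\omega$, and put
\[
 E(q,p)=\tfrac12|p|_g^2,\qquad S=E^{-1}(1/2).
\]
Hamiltonian fields and brackets are defined by $\iota_{X_F}\omega=dF$
and $\{F,G\}=\omega(X_F,X_G)$. We write $\varphi_t$ for the flow of
$X_E$ and $\htop(g)$ for the topological entropy of $\varphi_1|_S$.

\begin{definition}[Analytic Liouville integrability]\label{def:int}
We call the geodesic flow analytically Liouville integrable if some open
set $W\supset S$ carries real-analytic functions $F_1=E,F_2,\ldots,F_n$
with two properties:
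\begin{enumerate}[label=(A\arabic*)]
\item they Poisson commute pairwise;
\item the $n$-form $dF_1\wedge\cdots\wedge dF_n$ on $W$ is nonzero at a
dense set of points of $S$.
\end{enumerate}
\end{definition}

\begin{theorem}[The analytic entropy conjecture]\label{thm:entropy}
An analytically Liouville integrable geodesic flow has $\htop(g)=0$.
\end{theorem}

The statement was conjectured by Paternain \cite{P92} and by Bolsinov
and Taimanov \cite{BTsusp}. Paternain settled it for surfaces \cite{P91}
and for nondegenerate integrals \cite{P94}. It is false for smooth
integrals \cite{BTpositive}. Two proofs appeared in October 2026. Chen
and Jiang \cite{CJ} bound the number of geodesics between two points,
using Hardt triviality, integration of subanalytic functions and
o-minimality, and then apply Ma\~n\'e's formula. Liu, Liu and Zhang
\cite{LLZ} use the stratification of semianalytic sets to place an
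ergodic measure on a minimal invariant analytic submanifold. They extend
Ziglin's lemma \cite{Ziglin} to expansions normal to that submanifold,
and deduce that the Lyapunov exponents tangent to it vanish.

The closest work to ours is \cite{LLZ}, where leading terms of the
integrals were first used to exclude expansion along an ergodic measure.
Our simplification is to expand at a single point. No submanifold then
has to be constructed, the classical form of Ziglin's lemma suffices,
and one polynomial equation replaces the analysis of Lyapunov exponents.

In the next two statements, $f$ is a $C^\infty$ symplectic
diffeomorphism of a symplectic manifold $W$ of dimension $2n$, and
$F_1,\ldots,F_n$ are smooth Poisson commuting functions with
$F_i\circ f=F_i$. A point is \emph{nonflat} if the Taylor series of
$dF_1\wedge\cdots\wedge dF_n$ there is not zero. We measure distances
through a smooth embedding $W\subset\R^N$. The local Lipschitz constant
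of a map $u$ on a set $K$ at $z\in K$ is
\[
 \Lip_z(u|K)=\lim_{r\to0}\ \sup\left\{\frac{|u(x)-u(y)|}{|x-y|}:
 x,y\in K\cap B(z,r),\ x\neq y\right\},
\]
with $\sup\varnothing=0$.

\begin{theorem}[Bounded expansion at return times]\label{thm:bounded}
Let $z$ be a nonflat point and let $K$ be the closure of its forward
orbit. If $f^{m_j}(z)\to z$ for some positive integers $m_j$, then
\[
 \sup_j\Lip_z(f^{m_j}|K)<\infty.
\]
\end{theorem}

Ruelle's covering argument \cite{Ruelle} converts this bound into the
following statement, of which Theorem~\ref{thm:entropy} is a special
case.

\begin{theorem}[Zero entropy on nonflat sets]\label{thm:smooth}
If $S\subset W$ is a compact $f$-invariant set of nonflat points, then
$\htop(f|_S)=0$.
\end{theorem}

The topological consequence drawn in \cite{CJ} follows as well.

\begin{corollary}[Rational ellipticity]\label{cor:elliptic}
If the manifold $M$ in Theorem~\ref{thm:entropy} is simply connected,
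then it is rationally elliptic, and its based loop space satisfies
$\sum_{j\leq k}\dim H_j(\Omega M;\Q)=O(k^n)$.
\end{corollary}

The proof of Theorem~\ref{thm:entropy} is contained in
Sections~\ref{sec:tools}--\ref{sec:entropy}. It quotes only textbook
facts, the deepest being the variational principle and Kingman's
subadditive ergodic theorem. It does not recover the polynomial count of
connecting geodesics through which \cite{CJ} reaches the theorem.

\section{Proof strategy through the torus-automorphism model}
\label{sec:strategy}
This section is motivation, and the proofs do not depend on it.

\subsection{Why measure expansion along an orbit closure}
An integrable map can have positive Lyapunov exponents: the saddle
$(x,y)\mapsto(2x,y/2)$ preserves $xy$. The entropy of a measure, however,
depends only on how the map separates points of its support. It is
therefore enough to control the derivative on limits of secants of that
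support.

\subsection{The model: one equation for all iterates}
Let $B\in GL_n(\Z)$ act on $T^*\T^n$ by
$f(q,p)=(Bq,(B^{\mathsf T})^{-1}p)$, and let $K$ be the zero section.
Suppose that $f$ preserves $n$ independent polynomials
$P_1(p),\ldots,P_n(p)$. For a vector $v$ tangent to $K$, the linear
function $\langle p,v\rangle$ is a root of a polynomial whose
coefficients are polynomials in the $P_i$. By invariance, every
$\langle p,B^mv\rangle$ is a root of the same polynomial. Thus $B^mv$
takes finitely many values, and $f$ does not expand $K$.

\subsection{From the model to the general case}
The zero section becomes the closure $K$ of a recurrent orbit. The $P_i$
become lowest-order Taylor terms of integrals at a point $z$ of that
orbit. An integral that vanishes to order $d$ at $z$ vanishes to order
at least $d$ on all of $K$, so its lowest-order term is constant in the
directions tangent to $K$. This replaces the assumption that the $P_i$
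depend on $p$ alone. When the orbit returns near $z$, the equation is
reproduced approximately, and its roots stay bounded.

\subsection{Where analyticity is needed}
Analyticity serves only to exclude flat points. The model shows why they
must be excluded. Take $B\in SL_2(\Z)$ with an eigenvalue $\lambda>1$,
and use eigencoordinates $p_1,p_2$. The functions
\[
 F_1=p_1p_2,\qquad
 F_2=e^{-1/F_1^2}\sin\bigl(2\pi\log|p_1|/\log\lambda\bigr),
\]
with $F_2=0$ where $F_1=0$, are smooth commuting integrals, independent
on a dense set. Yet $f|_K$ has entropy $\log\lambda$. Here $F_2$ is flat
along $K$. This is the mechanism of the example in \cite{BTpositive}.

\section{Algebraic tools for the recurrence argument}\label{sec:tools}

\subsection{Independent leading forms}
The first two lemmas are classical, and we include their proofs.

\begin{lemma}[Jacobian criterion]\label{lem:jacobi}
Polynomials $P_1,\ldots,P_k\in\R[x_1,\ldots,x_d]$ are algebraically
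independent over $\R$ if and only if
$dP_1\wedge\cdots\wedge dP_k\not\equiv0$.
\end{lemma}
\begin{proof}
Differentiating an algebraic relation of least degree gives a nontrivial
linear relation among the $dP_i$. If there is no algebraic relation,
extend the list to a transcendence basis $P_1,\ldots,P_d$ of
$\R(x_1,\ldots,x_d)$. Differentiating the minimal equation of each
coordinate $x_a$ puts $dx_a$ in the span of $dP_1,\ldots,dP_d$ over this
field. These $d$ forms are therefore independent.
\end{proof}

The \emph{order} of a nonzero formal power series is the least degree
occurring in it, and its \emph{leading form} is its homogeneous part of
that degree. The order of a differential form is the least order of its
coefficients. The next lemma and its proof by descent are due to Ziglin
\cite{Ziglin}; see also \cite[\S III.6]{Audin} and, for formal series,
\cite[Lemma 2.1]{Zung}.

\begin{lemma}[Ziglin]\label{lem:ziglin}
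Let $F_1,\ldots,F_n$ be real formal power series with
$dF_1\wedge\cdots\wedge dF_n\neq0$. Then $\R[F_1,\ldots,F_n]$ contains
series $G_1,\ldots,G_n$ of positive order whose leading forms are
algebraically independent.
\end{lemma}
\begin{proof}
Consider tuples $G=(G_1,\ldots,G_n)$ in $\R[F_1,\ldots,F_n]$ with
$G(0)=0$ and $\Omega_G=dG_1\wedge\cdots\wedge dG_n\neq0$. One such tuple
is $F-F(0)$. Write $d_i$ for the order of $G_i$ and $P_i$ for its
leading form. Choose $G$ to minimize the nonnegative integer
\[
 \delta(G)=\ord\Omega_G-\sum_{i=1}^n(d_i-1).
\]

Suppose that $R(P_1,\ldots,P_n)=0$ for a nonzero polynomial $R$. Give
the $i$th variable weight $d_i$. Each weighted homogeneous part of $R$
is again a relation, so we may take $R$ weighted homogeneous, of the
least possible weight $D$. Since $R$ is not constant,
$\partial_iR\neq0$ for some $i$, and minimality of $D$ gives
$(\partial_iR)(P)\neq0$. Hence
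\[
 \ord\,(\partial_iR)(G)=D-d_i,\qquad \ord R(G)>D.
\]
Replace $G_i$ by $R(G)$. This multiplies $\Omega_G$ by
$(\partial_iR)(G)$, so $\Omega_G$ stays nonzero and its order rises by
exactly $D-d_i$. The order of $G_i$ rises by more than $D-d_i$. Thus
$\delta$ decreases, contrary to the choice of $G$.
\end{proof}

\subsection{A bound for symplectic linear maps}
A polynomial that commutes with $n$ independent commuting polynomials in
$2n$ variables is algebraic over them. This fact is familiar from
Morales--Ramis theory \cite{MR}. We apply it to a linear function.

\begin{lemma}[Bounded directions]\label{lem:linear}
Let $P=(P_1,\ldots,P_n)$ be algebraically independent, Poisson commuting
polynomials on $(\R^{2n},\omega)$. Let $A_j$ be linear symplectic maps
such that $P\circ A_j^{-1}\to P$ pointwise. Then the $A_j$ are uniformly
bounded on the subspace
\[
 V=\{v\in\R^{2n}:\partial_vP_i\equiv0\text{ for all }i\}.
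\]
\end{lemma}
\begin{proof}
It suffices to bound $A_jv$ for each fixed $v\in V$. The linear function
$\ell=\omega(v,\cdot)$ satisfies $\{P_i,\ell\}=\partial_vP_i=0$. The
Hamiltonian vectors of $\ell,P_1,\ldots,P_n$ therefore span an isotropic
subspace at every point. Such a subspace has dimension at most $n$, so
$d\ell\wedge dP_1\wedge\cdots\wedge dP_n\equiv0$. By
Lemma~\ref{lem:jacobi}, there are polynomials $c_0,\ldots,c_r$ with
$c_r\neq0$ and
\[
 \sum_{k=0}^r c_k(P)\,\ell^k=0.
\]
Independence of the $P_i$ gives $c_r(P)\not\equiv0$, and hence $r\geq1$.
Evaluate this identity at $A_j^{-1}w$. Since $A_j$ is symplectic, we
obtain
\begin{equation}\label{eq:key}
 \sum_{k=0}^r c_k\bigl(P(A_j^{-1}w)\bigr)\,\omega(A_jv,w)^k=0.
\end{equation}
Fix $w$ with $c_r(P(w))\neq0$. The coefficients in \eqref{eq:key}
converge as $j\to\infty$, and the top one has a nonzero limit. The roots
$\omega(A_jv,w)$ are therefore bounded. Such vectors $w$ are dense, so
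they include a basis of $\R^{2n}$. Thus $A_jv$ is bounded.
\end{proof}

\section{Proof of the bounded expansion theorem}\label{sec:bounded}
\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Work in a small Darboux ball centered at $z=0$. After discarding
finitely many $j$, all the points $z_j=f^{m_j}(z)$ lie in this ball.
Distances in the ball and in $\R^N$ agree up to a fixed factor, so we
may compute $\Lip_z(f^{m_j}|K)$ in the Darboux coordinates. In these
coordinates $A_j=Df^{m_j}(0)$ is a symplectic matrix.

\emph{Choose the integrals.}
Apply Lemma~\ref{lem:ziglin} to the Taylor series of the $F_i$ at $0$.
It gives polynomials $G_1,\ldots,G_n$ in the $F_i$, of orders
$d_i\geq1$ at $0$, with algebraically independent leading forms $P_i$.
The functions $G_i$ are $f$-invariant and Poisson commute. The $P_i$
commute too, because $\{P_i,P_k\}$ is the Taylor term of degree
$d_i+d_k-2$ of $\{G_i,G_k\}$.

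\emph{Follow the leading forms along the orbit.}
Invariance under the diffeomorphism $f$ shows that $G_i$ has order $d_i$
at every point of the orbit of $z$. By continuity,
\begin{equation}\label{eq:vanish}
 \partial^\alpha G_i=0\quad\text{on $K$ near $0$, whenever }|\alpha|<d_i.
\end{equation}
Let $P_i^j$ be the Taylor term of degree $d_i$ of $G_i$ at $z_j$.
Comparing lowest-order terms in $G_i\circ f^{m_j}=G_i$ gives
$P_i^j\circ A_j=P_i$. Also $P_i^j\to P_i$, since $z_j\to0$. Hence
$P\circ A_j^{-1}\to P$, and Lemma~\ref{lem:linear} gives
$\sup_j\|A_j|_V\|<\infty$.

\emph{Show that limits of secants lie in $V$.}
We may assume that $z$ is not isolated in $K$, as otherwise all the
local Lipschitz constants vanish. Fix $j$. Choose pairs $x_k\neq y_k$ in
$K$, tending to $0$, whose difference quotients under $f^{m_j}$ tend to
$\Lip_z(f^{m_j}|K)$. Along a subsequence, $(x_k-y_k)/|x_k-y_k|$
converges to a unit vector $v$. Every $C^1$ map $h$ defined near $0$
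then satisfies
\[
 \frac{h(x_k)-h(y_k)}{|x_k-y_k|}\longrightarrow\partial_vh(0).
\]
Taking $h=\partial^\alpha G_i$ with $|\alpha|=d_i-1$ and using
\eqref{eq:vanish}, we find $\partial^\alpha\partial_vP_i=0$. As
$\partial_vP_i$ is homogeneous of degree $d_i-1$, it is zero. Thus
$v\in V$. Taking $h=f^{m_j}$ now gives
\[
 \Lip_z(f^{m_j}|K)=|A_jv|\leq\|A_j|_V\|,
\]
and the right side is bounded independently of $j$.
\end{proof}

\section{From bounded expansion to zero entropy}\label{sec:entropy}
The following lemma is the covering argument of \cite{Ruelle}, carried
out on a compact set in place of a manifold. The standard facts about
entropy used in this section are in \cite[Chapters 4 and 8]{Walters}.

\begin{lemma}[A criterion for zero entropy]\label{lem:ruelle}
Let $K\subset\R^N$ be compact, and let $f:K\to K$ be a Lipschitz map
preserving a Borel probability measure $\mu$. If
$\liminf_{m\to\infty}\Lip_z(f^m|K)<\infty$ for $\mu$-almost every $z$,
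then $h_\mu(f)=0$.
\end{lemma}
\begin{proof}
Put $a_m(z)=\log\max\{1,\Lip_z(f^m|K)\}$. These functions are upper
semicontinuous, and for some constant $C$ they satisfy
\[
 0\leq a_m\leq Cm,\qquad a_{m+k}\leq a_m+a_k\circ f^m.
\]
By Kingman's theorem \cite[Theorem 10.1]{Walters}, $a_m/m$ converges
almost everywhere. The hypothesis forces the limit to be zero. Bounded
convergence gives $\frac1m\int a_m\dd\mu\to0$.

Now fix $m$ and write $u=f^m$. Let $\xi_k$ be the partition of $K$ by
the half-open dyadic cubes of side $2^{-k}$, and let $\xi_k(z)$ be the
element containing $z$. Let $\nu_k(z)$ be the number of these cubes that
meet $u(\xi_k(z))$. The partitions increase and generate the Borel sets,
so $h_\mu(u)=\lim_kh_\mu(u,\xi_k)$. Moreover,
\[
 h_\mu(u,\xi_k)\leq H_\mu(u^{-1}\xi_k\mid\xi_k)\leq\int\log\nu_k\dd\mu.
\]
Each $\xi_k(z)$ has diameter at most $\sqrt N\,2^{-k}$, and a set of
diameter at most $b\,2^{-k}$ meets at most $(2+b)^N$ cubes. Hence the
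$\nu_k$ are uniformly bounded, and
\[
 \limsup_{k\to\infty}\nu_k(z)\leq\bigl(2+\sqrt N\Lip_z(u|K)\bigr)^N.
\]
Fatou's lemma yields
\[
 m\,h_\mu(f)=h_\mu(u)\leq N\log(2+\sqrt N)+N\int a_m\dd\mu.
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By the variational principle, $\htop(f|_S)$ is the supremum of
$h_\mu(f)$ over ergodic probability measures $\mu$ on $S$. Fix such a
measure and let $K$ be its support. The smooth map $f$ is Lipschitz on
this compact invariant set. By ergodicity, the forward orbit of almost
every $z\in K$ enters each nonempty member of a countable base of $K$
infinitely often. For such $z$ the orbit closure is $K$, and
$f^{m_j}(z)\to z$ for some $m_j\to\infty$. Theorem~\ref{thm:bounded}
therefore supplies the hypothesis of Lemma~\ref{lem:ruelle}, and
$h_\mu(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
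Since $S$ is compact, we may shrink $W$ to an invariant shell
$\{|E-\tfrac12|<\varepsilon\}$. Then $f=\varphi_1$ is a symplectic
diffeomorphism of $W$, and it preserves each $F_i$ by (A1). If the
analytic form $dF_1\wedge\cdots\wedge dF_n$ had zero Taylor series at a
point of $S$, it would vanish near that point, contradicting (A2). So
Theorem~\ref{thm:smooth} applies to $S$.
\end{proof}

The same reasoning gives the Hamiltonian statement
\cite[Theorem 1.1]{LLZ}. Indeed, a compact component of a regular energy
level has arbitrarily small invariant neighborhoods, and a nonzero
analytic form on a connected manifold is nowhere flat.

\section{A topological consequence: rational ellipticity}
\label{sec:elliptic}
\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
A closed simply connected manifold that has a smooth metric with
$\htop(g)=0$ is rationally elliptic \cite[Theorem 3.2]{P92}. That is,
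$\pi_*(M)\otimes\Q$ has finite dimension. For an elliptic $n$-manifold,
the odd-degree part of this space has dimension $r\leq n$
\cite[\S32]{FHT}. By the Milnor--Moore and Poincar\'e--Birkhoff--Witt
theorems \cite[\S21]{FHT}, the graded vector space $H_*(\Omega M;\Q)$ is
the tensor product of a finite-dimensional exterior algebra and a
polynomial algebra on $r$ generators of positive degree. Its dimension
in degrees at most $k$ is therefore $O(k^r)$, and hence $O(k^n)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Audin} M.~Audin, \emph{Hamiltonian Systems and Their
Integrability}, SMF/AMS Texts and Monographs 15, Amer. Math. Soc., 2008.

\bibitem{BTpositive} A.~V. Bolsinov and I.~A. Taimanov, Integrable
geodesic flows with positive topological entropy, \emph{Invent. Math.}
140 (2000), 639--650.

\bibitem{BTsusp} A.~V. Bolsinov and I.~A. Taimanov, Integrable geodesic
flows on the suspensions of toric automorphisms, \emph{Proc. Steklov
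Inst. Math.} 231 (2000), 42--58.

\bibitem{CJ} X.~Chen and X.~Jiang, A proof of the analytic entropy
conjecture, arXiv:2610.14065 (2026).

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational
Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{LLZ} F.~Liu, X.~Liu and X.~Zhang, Analytic Liouville integrable
geodesic flow has zero entropy, arXiv:2610.16640 (2026).

\bibitem{MR} J.~J. Morales-Ruiz and J.-P. Ramis, Galoisian obstructions
to integrability of Hamiltonian systems, \emph{Methods Appl. Anal.} 8
(2001), 33--95.

\bibitem{P91} G.~P. Paternain, Entropy and completely integrable
Hamiltonian systems, \emph{Proc. Amer. Math. Soc.} 113 (1991), 871--873.

\bibitem{P92} G.~P. Paternain, On the topology of manifolds with
completely integrable geodesic flows, \emph{Ergodic Theory Dynam.
Systems} 12 (1992), 109--121.

\bibitem{P94} G.~P. Paternain, On the topology of manifolds with
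completely integrable geodesic flows II, \emph{J. Geom. Phys.} 13
(1994), 289--298.

\bibitem{Ruelle} D.~Ruelle, An inequality for the entropy of
differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978), 83--87.

\bibitem{Walters} P.~Walters, \emph{An Introduction to Ergodic Theory},
Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{Ziglin} S.~L. Ziglin, Branching of solutions and nonexistence
of first integrals in Hamiltonian mechanics I, \emph{Funct. Anal. Appl.}
16 (1982), 181--189.

\bibitem{Zung} N.~T. Zung, Orbital linearization of smooth completely
integrable vector fields, arXiv:1204.5701 (2012).
\end{thebibliography}
\end{document}
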